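\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\B}{{\mathcal B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\title[UNDISTORTED SUBGROUPS OF RIGHT-ANGLED ARTIN GROUPS]{SEPARABILITY OF UNDISTORTED SUBGROUPS OF RIGHT-ANGLED ARTIN GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that a coherent right-angled Artin group on six generators has an undistorted free subgroup
which is dense in the profinite topology. We then determine the coherent right-angled Artin groups in which all
undistorted subgroups are separable: they are those whose defining graph has no triangle with pairwise incomparable stars.
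\end{abstract}

\keywords{Right-Angled Artin Groups, Profinite Topology, Distortion, GFERF}
\subjclass[2020]{Primary 20F65, Secondary 20E26, 20F36.}

\maketitle

\section{Introduction}
Let $G$ be a finitely generated group. A subgroup $H\le G$ is {\it separable} if it is closed in the profinite topology,
that is, if it is an intersection of subgroups of finite index. At the other extreme, $H$ is {\it dense} if it lies in no
proper subgroup of finite index. We call $H$ {\it undistorted} if it is finitely generated and the inclusion $H \to G$ is a
quasi-isometric embedding.

In a word hyperbolic group the undistorted subgroups are exactly the quasiconvex ones, and the group is called GFERF when
they are all separable. Minasyan \cite{Min} proved that in this case products of quasiconvex subgroups are separable as well,
and asked whether a hyperbolic group can fail to be GFERF. It can: a hyperbolic group that is not even residually finite was
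recently constructed by OpenAI \cite{OpenAI} (see also \cite{ST}). On the positive side, every cocompactly cubulated
hyperbolic group is GFERF, by the work of Haglund and Wise \cite{HW} and Agol \cite{Agol}. These groups inherit the property from
{\it right-angled Artin groups}
$$A_\Gamma=\langle\, v \mbox{ a vertex of } \Gamma ~|~ uv=vu \mbox{ if $u$ and $v$ are adjacent} \,\rangle,$$
where $\Gamma$ is a finite non-empty simple graph.

In $A_\Gamma$ itself quasiconvexity depends on the generating set. Subgroups that are quasiconvex for the standard
generators are separable \cite{Hag,HW}; earlier results of this kind are due to Hsu and Wise \cite{HsuWise}. In this paper
we study the intrinsic version of GFERF, in which one asks that all undistorted subgroups be separable.

Write $\st(v)$ for the {\it star} of a vertex $v$, consisting of $v$ and its neighbors. Let us call a clique of $\Gamma$
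{\it incomparable} if the star of none of its vertices is contained in the star of another. A theorem of Metaftsis and Raptis
\cite{MR} can be phrased as follows: all finitely generated subgroups of $A_\Gamma$ are separable if and only if $\Gamma$
has no incomparable edge. Such an edge lies in an induced square or in the middle of an induced path on four vertices.
The path defines a graph manifold group, and the non-separable subgroups of these groups go back to Burns, Karrass and Solitar
\cite{BKS}, Rubinstein and Wang \cite{RW}, and Niblo and Wise \cite{NW}. In graph manifold groups the failure of separability
always comes with distortion, as was shown by Hruska and Nguyen \cite{HN} for surface subgroups and by Nguyen and Sun \cite{NS}
in general.

Our first result shows that this link breaks down as soon as $\Z^3$ is allowed. The {\it net} is the graph with vertices
$u_1,u_2,u_3,x_1,x_2,x_3$ in which $u_1,u_2,u_3$ form a triangle and $x_i$ is adjacent only to $u_i$.

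\begin{thm} \label{dense} If $\Gamma$ contains the net as an induced subgraph, then $A_\Gamma$ has an undistorted free subgroup
that is dense in the profinite topology. For the net itself there is such a subgroup of rank $13$.
\end{thm}

By a theorem of Droms \cite{Droms}, $A_\Gamma$ is coherent if and only if $\Gamma$ is {\it chordal}, i.e., has no induced cycle
of length greater than $3$. The net is chordal. Our main theorem says that among coherent groups it accounts for every failure
of separability of undistorted subgroups. The criterion is that of Metaftsis and Raptis, with triangles in place of edges.

\begin{thm} \label{main} For a coherent right-angled Artin group $A_\Gamma$ the following are equivalent.
\begin{itemize}
\item[1)] Every undistorted subgroup is separable.
\item[2)] The closure of every undistorted subgroup of infinite index has infinite index.
\item[3)] The graph $\Gamma$ has no incomparable triangle.
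\end{itemize}
\end{thm}

The reason for the number three is the following. Suppose that a long power of $u_1u_2u_3$ occurs inside a word. One of its
factors may commute with what stands on the left and cancel there, and a second may do so on the right, but the third
has to stay. Thus the word metric sees only two of the factors at a time. A finite quotient is not restricted in this way.
If there is no incomparable triangle, two at a time is enough, and the absence of distortion becomes a linear algebra
statement from which finite actions can be built.

Both proofs are elementary. The parity argument in Section \ref{sec:dense} is a three-term version of the one
behind \cite{BKS,NW}. The last step in Section \ref{sec:main} is a simple instance of canonical completion \cite{HW}.

Squares behave differently. The next statement is a direct combination of known results. We include it for comparison and
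will not use it.

\begin{prop} If $\Gamma$ has an induced square, then $A_\Gamma$ has an undistorted subgroup that is not separable.
\end{prop}

\begin{proof} Let $\pi: F \to Q$ be an epimorphism from a non-abelian free group of finite rank to a hyperbolic group that is not
residually finite \cite{OpenAI}. The distortion of $P=\{(f,f')~|~\pi(f)=\pi(f')\}$ in $F\times F$ is equivalent to the Dehn
function of $Q$, by a theorem of Ol'shanskii and Sapir \cite{OS}, so $P$ is undistorted. If $\pi(f)\neq 1$ dies in all
finite quotients of $Q$, then $(f,1)$ lies in the closure of $P$ but not in $P$. Finally, $F\times F$ has finite index in
$F_2\times F_2$, which is a retract of $A_\Gamma$.
\end{proof}

Together with Corollary \ref{triangle} below, this shows that for an arbitrary graph, separability of all undistorted subgroups
rules out both induced squares and incomparable triangles. We prove the converse only for chordal graphs, so the following
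remains open.

\vspace{.3cm}
\noindent {\bf Question.} Suppose that $\Gamma$ has no induced square and no incomparable triangle, but is not chordal
(for instance, $\Gamma$ is a pentagon). Is every undistorted subgroup of $A_\Gamma$ separable?

\section{Auxiliary information} \label{sec:aux}

Throughout this section $\Gamma$ is chordal and $G=A_\Gamma$. We denote by $|g|$ the length of $g \in G$ with respect to the
vertices of $\Gamma$, and by $C(g)$ its centralizer. Recall that $G$ is linear and that $C(v)=\langle \st(v)\rangle$ for every
vertex $v$ (see \cite{Charney,Servatius}).

The maximal cliques of $\Gamma$ can be arranged as the vertices of a finite tree $\mathcal T$ in such a way that, for every
$v$, the cliques containing $v$ span a subtree \cite{Gavril}. Thus $G$ is the fundamental group of a tree of free abelian
groups, with vertex groups $\langle \sigma\rangle$ and edge groups $\langle \sigma\cap\sigma'\rangle$. Let $T$ be the
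Bass--Serre tree. A vertex of $T$ is a coset $p=g\langle\sigma\rangle$, and we call $\sigma$ its {\it type}. Two vertices are
adjacent when their types are adjacent in $\mathcal T$ and the cosets intersect. For $H\le G$ we write $H_p$ for the stabilizer
of $p$ in $H$.

We will use some standard facts about actions on trees without inversions \cite{Serre,CM}. Finitely many pairwise intersecting
subtrees have a common vertex. An elliptic element fixes a vertex in each subtree that it preserves; consequently, finitely many
commuting elliptic elements have a common fixed vertex. If $e,e'$ are hyperbolic elements with disjoint axes, then $ee'$ is
hyperbolic, and its axis contains a fundamental segment of each of the two axes.

A {\it root} is a conjugate $\omega=gvg^{-1}$ of a vertex $v$ of $\Gamma$. The vertex $v$ is determined by the image of $\omega$
in the abelianization, and is called the {\it label} of $\omega$. Let $T_\omega$ be the subtree fixed by $\omega$. The set of
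roots fixing $p=g\langle\sigma\rangle$ is $\Sigma(p)=g\sigma g^{-1}$, a basis of the free abelian group $G_p$. For adjacent
vertices $p,q$, and hence for all $p,q$, the group $G_p\cap G_q$ has the basis $\Sigma(p)\cap\Sigma(q)$. So an elliptic element
$a$ has a canonical expression as a product of non-zero powers of commuting roots. These roots form its {\it support} $\supp(a)$.

\begin{rem} \label{disjoint} The roots in $\Sigma(p)$ have distinct labels. Therefore, if $T_\omega \cap gT_\omega \neq \emptyset$,
then $g$ commutes with $\omega$. In particular, a root commutes with a hyperbolic element $e$ as soon as it fixes two vertices of the
form $p$ and $ep$. Conversely, a root commuting with $e$ fixes the whole axis of $e$.
\end{rem}

Given $\alpha,\omega \in \Sigma(p)$ with labels $u,v$, we say that $\omega$ {\it dominates} $\alpha$ if $\st(u)\subseteq \st(v)$.

\begin{rem} \label{dom} If $\omega$ dominates $\alpha$, then $C(\alpha)\le C(\omega)$ and $T_\alpha\subseteq T_\omega$.
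\end{rem}

Indeed, after conjugating we have $\alpha=u$ and $\omega=v$, and the first inclusion is clear. A vertex fixed by $u$ has the form
$g\langle\sigma\rangle$ with $u\in\sigma$ and $g\in C(u)$. Then $\sigma\subseteq\st(v)$, so $v\in\sigma$ by maximality, and
$v=gvg^{-1}$ fixes this vertex too.

The next lemma is the only place where we use the hypothesis that a subgroup is undistorted.

\begin{lemma} \label{conj} Let $H\le G$ be undistorted, let $e \in G$ be hyperbolic, and let $p$ be a vertex on its axis.
Suppose that $b\in G_p$ and $b^neb^{-n}\in H$ for all $n\ge 0$. Then $b^kc\in H$ for some $k\ge 1$ and some $c\in G_p$
whose support consists of roots commuting with $e$.
\end{lemma}

\begin{proof} Fix a finite symmetric generating set $S$ of $H$ and a finite subtree $Y \subseteq T$ containing $p$ and $Sp$.
Put $e_n=b^neb^{-n}$; the axis of $e_n$ passes through $p$. Since $|e_n^m|\le m|e|+2n|b|$ and $H$ is undistorted, there is a
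constant $C$, independent of $n$, such that for all sufficiently large $m$ (depending on $n$) we have
$$e_n^m=s_1\cdots s_r, \qquad s_j\in S,\quad r\le Cm.$$

Let $h_j=s_1\cdots s_j$, with $h_0=1$. For each $j$ the union $h_0Y\cup\dots\cup h_jY$ is a subtree containing $p$, and for $j=r$ it
contains $e_n^mp$. The vertices $e_n^ip$, $0\le i\le m$, lie in this order on the geodesic from $p$ to $e_n^mp$. Hence the least
$j=j(i)$ with $e_n^ip\in h_jY$ is defined and does not decrease with $i$. Choose $i<m$ with $j(i+1)-j(i)\le C$, and set
$f_n=h_{j(i)}^{-1}e_n^i\in H$. Then $f_np$ and $f_ne_np$ belong to the union of the translates $hY$ with $h$ of
$S$-length at most $C$. This is a finite set which does not depend on $n$.

So there are $n<n'$ with $f_np=f_{n'}p$ and $f_ne_np=f_{n'}e_{n'}p$. The element $f=f_{n'}^{-1}f_n\in H$ fixes $p$ and satisfies
$fb^nep=b^{n'}ep$. Therefore $c=b^{-n'}fb^n$ fixes $p$ and $ep$, and by Remark \ref{disjoint} the roots in $\supp(c)$ commute with $e$.
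As $G_p$ is abelian, $b^{n'-n}c=f\in H$.
\end{proof}

For a subgroup $H$ and a root $\omega$, put $H_\omega=H\cap C(\omega)$. A {\it pivot} of an elliptic element $\lambda \in H$ is a root
$\alpha\in\supp(\lambda)$ such that $H_\alpha\le H_\omega$ for every $\omega\in\supp(\lambda)$.

\begin{lemma} \label{pivot} Assume that $\Gamma$ has no incomparable triangle and that $H\le G$ is undistorted. Let
$\lambda\in H\setminus\{1\}$ be elliptic. Then either $\lambda$ has a pivot, or there are $k\ge 1$, a vertex $p$ and elements
$\mu,\nu\in H_p$ such that $\lambda^k=\mu\nu$ and each of $\mu$, $\nu$ has a pivot lying in $\supp(\lambda)$.
\end{lemma}

\begin{proof} The labels of the roots in $\supp(\lambda)$ form a clique, so at most two of their stars are minimal under inclusion.
Thus there are $\alpha,\beta\in\supp(\lambda)$ such that every root in $\supp(\lambda)$ dominates $\alpha$ or $\beta$. If one of
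$H_\alpha$, $H_\beta$ contains the other, then $\alpha$ or $\beta$ is a pivot by Remark \ref{dom}. So we may choose
$$x\in H_\alpha\setminus H_\beta,\qquad y\in H_\beta\setminus H_\alpha .$$

Write $\lambda=ab$, where $a$ collects the factors whose roots dominate $\alpha$ and $b$ collects the others. Then
$\alpha\in\supp(a)$ and $\beta\in\supp(b)$. The group $H_\alpha$ centralizes $\supp(a)$, the group $H_\beta$ centralizes $\supp(b)$,
and both $a$ and $b$ fix the non-empty subtree $T_0=T_\alpha\cap T_\beta$. On $H_\alpha$, conjugation by $b$ agrees with conjugation by
$\lambda\in H_\alpha$. Hence $b$ normalizes the subgroup $J=\langle H_\alpha,H_\beta\rangle\le H$.

{\bf STEP 1.} {\it The element $xy \in J$ is hyperbolic, and its axis meets $T_0$.}

Put $X_{2i}=(xy)^iT_\beta$ and $X_{2i+1}=(xy)^iT_\alpha$ for $i \in \Z$, so that
$$X_0=T_\beta,\quad X_1=T_\alpha=xT_\alpha,\quad X_2=xT_\beta,\quad X_3=xyT_\alpha.$$
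Then $X_i\cap X_{i+1}\neq\emptyset$ for all $i$, while $X_{i-1}\cap X_{i+1}=\emptyset$ by Remark \ref{disjoint}. The shortest path
$\gamma_i$ from $X_{i-1}$ to $X_{i+1}$ has positive length and lies in $X_i$, and none of its edges lies in $X_{i\pm1}$. Join the
end of $\gamma_i$ to the beginning of $\gamma_{i+1}$ by a geodesic $\delta_i\subseteq X_i\cap X_{i+1}$. The path
$\cdots\gamma_0\delta_0\gamma_1\delta_1\cdots$ has no backtracking and is translated by $xy$, and $\delta_0\subseteq T_0$.

{\bf STEP 2.} {\it There is a hyperbolic element $e\in J$, with axis meeting $T_0$, such that $J$ centralizes every root commuting
with $e$.}

For a hyperbolic element $e$, the set $U(e)$ of roots commuting with $e$ is finite by Remark \ref{disjoint}. Among the hyperbolic
elements of $J$ whose axes meet $T_0$, choose $e$ with $|U(e)|$ minimal. Suppose that some $j\in J$ does not commute with some
$\omega\in U(e)$. The axes of $e$ and $jej^{-1}$ lie in the disjoint trees $T_\omega$ and $jT_\omega$. So $e'=ejej^{-1}$ is
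hyperbolic, and its axis contains a fundamental segment of each of them. By Remark \ref{disjoint},
$U(e')\subseteq U(e)\setminus\{\omega\}$. Moreover, the axis of $e'$ meets $e^iT_0$ for some $i$. Then $e^{-i}e'e^i$ contradicts
the choice of $e$.

{\bf STEP 3.} Take $e$ as in Step 2 and a vertex $p\in T_0$ on its axis. Since $b$ normalizes $J$, Lemma \ref{conj} gives an
element $\mu=b^kc\in H_p$ such that $J$ centralizes $\supp(c)$. In particular, $\alpha,\beta\notin\supp(c)$. Therefore
$\beta$ is a pivot of $\mu$, and $\alpha$ is a pivot of $\nu=\mu^{-1}\lambda^k=a^kc^{-1}\in H_p$.
\end{proof}

\section{Proof of Theorem \ref{dense}} \label{sec:dense}

Let $N$ be the right-angled Artin group of the net. It is the multiple HNN-extension of $\Z^3=\langle u_1,u_2,u_3\rangle$ in
which the stable letter $x_i$ centralizes $\langle u_i\rangle$. Set
$$\lambda_0=u_1u_2u_3,\qquad \lambda_j=\lambda_0^2u_j^{-1}\quad (j=1,2,3).$$
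All three coordinates of each of these four elements are non-zero.

Define a labelled directed graph $\Theta_0$ with vertices $q,p_0,p_1,p_2,p_3$ and the following $17$ edges:
\begin{itemize}
\item three edges from $p_{j-1}$ to $p_j$, labelled $x_1,x_2,x_3$, for $j=1,2,3$;
\item a loop at $p_j$ labelled $\lambda_j$, for $j=1,2,3$;
\item an edge from $p_0$ to $q$ and an edge from $q$ to $p_0$, both labelled $\lambda_0$;
\item three loops at $q$, labelled $x_1,x_2,x_3$.
\end{itemize}
For $r\ge 0$, let $\Theta_r$ be obtained from $\Theta_0$ by adding, for $j=4,\dots,r+3$, a vertex $p_j$, an edge from $p_{j-1}$
to $p_j$ labelled $x_1$, and a loop at $p_j$ labelled $x_2$. Every path in $\Theta_r$ represents an element of $N$. Let
$H_r\le N$ be the image of $\pi_1(\Theta_r,q)$.

\begin{lemma} \label{length} If a reduced path of length $l$ in $\Theta_r$ represents $g\in N$, then $|g|\ge l$. Consequently,
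$H_r\cong\pi_1(\Theta_r,q)$ is an undistorted free subgroup of rank $13+r$.
\end{lemma}

\begin{proof} Each vertex of $\Theta_r$ has at most one incoming and at most one outgoing edge with a given label, and meets at most one
of the labels $\lambda_0,\dots,\lambda_3$. So the path reads
$$b_0s_1b_1\cdots s_kb_k,$$
where $s_t\in\{x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}\}$, each $b_t$ is the $m_t$-th power of one of the elements $\lambda_j$, and
$l=k+\sum|m_t|$. If $m_t\ne 0$, then $b_t$ lies in no subgroup $\langle u_i\rangle$. If $m_t=0$ and $0<t<k$, then
$s_t\neq s_{t+1}^{-1}$. Hence this expression is reduced in the sense of HNN-extensions.

A shortest word for $g$ is also reduced in this sense, since otherwise two stable letters could be deleted from it. By the normal form
theorem \cite[Ch. IV]{LS}, it has the form $b_0's_1b_1'\cdots s_kb_k'$ with $b_t'=c_t^{-1}b_tc_{t+1}$, where $c_0=c_{k+1}=1$ and
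$c_t\in\langle u_i\rangle$ if $s_t=x_i^{\pm1}$. Thus $b'_t$ and $b_t$ agree in at least one of the three coordinates, and so
$|b_t'|\ge|m_t|$.
\end{proof}

\begin{lemma} \label{parity} The subgroup $H_0$ is dense in $N$.
\end{lemma}

\begin{proof} Let $K$ be a subgroup of finite index containing $H_0$, and let $N$ act on the right cosets of $K$. A vertex $y$ of
$\Theta_0$ determines a coset $\bar y=Kg$, where $g$ is represented by any path from $q$ to $y$. We have
$\bar p_j=\bar p_{j-1}x_i$, and $x_i$ commutes with $u_i$. So the $\langle u_i\rangle$-orbits of $\bar p_0,\dots,\bar p_3$ have the
same size, say $m_i$. Let $m$ be the least common multiple of $m_1,m_2,m_3$.

Suppose that $m$ is even. For $j=1,2,3$ the point $\bar p_j$ is fixed by $\lambda_0^m$ and by $\lambda_j$, hence also by
$$\lambda_0^m\lambda_j^{-m/2}=u_j^{m/2}.$$
Then every $m_j$ divides $m/2$, which is impossible. Therefore $m$ is odd.

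The point $\bar p_0$ is fixed by $\lambda_0^m$ and $\lambda_0^2$, so it is fixed by $\lambda_0$. This means that $\bar p_0=\bar q$.
Since $\bar q$ is fixed by $x_1,x_2,x_3$, we get $\bar p_j=\bar q$ for all $j$. Now $\bar q$ is also fixed by
$u_j=\lambda_0^2\lambda_j^{-1}$ for $j=1,2,3$, and hence $K=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}] Let $y_1,\dots,y_r$ be the vertices of $\Gamma$ outside the net, and let
$\rho:A_\Gamma\to N$ be the retraction killing them. Write $H_r=H_0*\langle w_1\rangle*\dots*\langle w_r\rangle$ and put
$$H=\langle H_0,\,w_1y_1,\dots,w_ry_r\rangle .$$
The map $\rho$ sends a generating set of $H$ bijectively to a free basis of $H_r$, and it does not increase length. By Lemma
\ref{length}, $H$ is free of rank $13+r$ and undistorted. By Lemma \ref{parity}, a subgroup of finite index containing $H$ contains
$N$, and so it contains every $y_i$ as well.
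\end{proof}

\begin{cor} \label{triangle} Suppose that $\Gamma$ has an incomparable triangle and no induced square. Then $A_\Gamma$ has an
undistorted free subgroup of infinite index whose closure has index at most $8$.
\end{cor}

\begin{proof} For a vertex $t$, let $\Gamma'$ be the union of two copies of $\Gamma$ glued along $\st(t)$. The kernel of the map
$A_\Gamma\to\Z/2\Z$ that kills all vertices except $t$ is isomorphic to $A_{\Gamma'}$ (see \cite{KK}). The graph $\Gamma'$ has no induced
square. Indeed, such a square would have two opposite vertices outside $\st(t)$, one in each copy, and its other two vertices would lie in
$\st(t)\setminus\{t\}$. Replacing one of the first two by $t$ would give an induced square in $\Gamma$.

Let $u_1,u_2,u_3$ be an incomparable triangle. Call a vertex {\it private} for $u_i$ if it is adjacent to $u_i$ and lies in neither
of the other two stars. Choose $a\in\st(u_1)\setminus\st(u_2)$ and $t\in\st(u_1)\setminus\st(u_3)$. If neither is private for $u_1$, then
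$a$ is adjacent to $u_3$ and $t$ to $u_2$. In this case $a\notin\st(t)$, as otherwise $a,u_3,u_2,t$ would be an induced square.
So, in $\Gamma'$, the second copy of $a$ is private for $u_1$ with respect to the triangle in the first copy.

After at most three such doublings, each $u_i$ has a private vertex $x_i$. The vertices $x_i$ are pairwise non-adjacent because there
are no induced squares. We have found an induced net, and Theorem \ref{dense} applies to the resulting subgroup of index at most $8$. The free
subgroup it provides has infinite index, since $A_\Gamma$ contains $\Z^3$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{sec:main}

Clearly 1) implies 2), and 2) implies 3) by Corollary \ref{triangle}. Assume now that $\Gamma$ is chordal and has no incomparable
triangle. Let $H$ be an undistorted subgroup of $G=A_\Gamma$ and let $g\in G\setminus H$. We will construct a finite $G$-set with a point
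that is fixed by $H$ and moved by $g$. We keep the notation of Section \ref{sec:aux}.

Fix a vertex $p_0$ of $T$ which, as a coset, contains $1$. Since $H$ is finitely generated, there is an $H$-invariant subtree
$Z\subseteq T$ containing $p_0$ and $gp_0$ such that $H\backslash Z$ is finite. Let $\W=\bigcup_{p\in Z}\Sigma(p)$, and let $M$ be the free
abelian group with basis $\W$, on which $H$ acts by conjugating the roots. For $p\in Z$ we identify $G_p$ with the subgroup of $M$
spanned by $\Sigma(p)$. These identifications agree on intersections. Every elliptic element of $H$ fixes a vertex of $Z$, and so it may
be viewed as an element of $M$. Such elements generate an $H$-invariant subgroup
$$\Lambda=\sum_{p\in Z}H_p\le M .$$

\begin{lemma} \label{local} For every vertex $p\in Z$ we have $\Lambda\cap G_p=H_p$.
\end{lemma}

\begin{proof} Write an element $a\in\Lambda\cap G_p$ as $\sum_{q\in Y}h_q$, where $h_q\in H_q$ and $Y\subseteq Z$ is a finite subtree containing
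$p$ with as few vertices as possible. Suppose that $Y$ has a leaf $q\neq p$, with neighbor $q'$. The roots in
$\Sigma(q)\setminus\Sigma(q')$ fix no other vertex of $Y$, so they cannot occur in $h_q$. Then $h_q\in H_{q'}$ and the vertex $q$ can be
removed. Hence $Y=\{p\}$.
\end{proof}

\begin{lemma} \label{basis} There is an $H$-invariant subset $\B\subseteq\W$ such that $\Lambda\cap\Z\B=0$ and
$M/(\Lambda+\Z\B)$ is a torsion group.
\end{lemma}

\begin{proof} Define the {\it depth} of $\omega\in\W$ to be the largest $k\ge 0$ for which there is a chain
$H_\omega\lneq H_{\omega_1}\lneq\dots\lneq H_{\omega_k}$ with $\omega_i\in\W$. Depths are bounded: if $G$ is realized as a group of matrices,
then the dimension of the space of matrices commuting with $\omega_i,\dots,\omega_k$ strictly increases with $i$. The depth of $\omega$ depends
only on $H_\omega$, and it drops when $H_\omega$ is strictly enlarged.

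Order the vertices of $\Gamma$, and let the {\it weight} of a root be the pair (depth, label), with the lexicographic order. Weights
are $H$-invariant, there are finitely many of them, and the roots in one support have distinct weights. The {\it leading root} of a non-trivial
elliptic element of $H$ is the root of largest weight in its support. Let $\B$ consist of the roots in $\W$ that are not leading for
any such element. This set is $H$-invariant. Each root outside $\B$ has a non-zero multiple that is congruent modulo $\Lambda$ to a
combination of roots of smaller weight. By induction, $M/(\Lambda+\Z\B)$ is a torsion group.

It remains to show that every non-zero $m\in\Lambda$ involves a root outside $\B$. By Lemma \ref{pivot}, some non-zero multiple of $m$ is a sum of
elliptic elements of $H$, each with a chosen pivot. Among all such expressions of non-zero multiples of $m$, take one in which the
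largest depth $D$ of a chosen pivot is as small as possible.

Sort the terms whose pivot $\alpha$ has depth $D$ according to the subgroup $K=H_\alpha$. The terms belonging to a given $K$ lie in $K$, and
their supports are centralized by $K$. So they commute with each other and fix a common vertex of $Z$. Their sum is therefore a single elliptic element
$\lambda_K\in H$. Each root $\omega \in \supp(\lambda_K)$ satisfies $H_\omega\ge K$, so either $H_\omega=K$ or the depth of $\omega$ is less than $D$.

Suppose that no $\lambda_K$ involves a root of depth $D$. Applying Lemma \ref{pivot} to the non-trivial $\lambda_K$, we would express a non-zero multiple of $m$
using only pivots of depth less than $D$, contrary to the choice of $D$. So some $\lambda_K$ has a leading root $\omega$ of depth $D$, and then $H_\omega=K$.
This root does not occur in $\lambda_{K'}$ for $K'\neq K$, nor in any term whose pivot has depth less than $D$. Thus $m$ involves
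$\omega\notin\B$.
\end{proof}

For $n\ge 1$ and $p\in Z$ put
$$L_p=(\Lambda+n\Z\B)\cap G_p .$$
By Lemma \ref{basis}, $L_p$ has finite index in $G_p$. Moreover, for all $p,q\in Z$ and $h\in H$,
\begin{equation} \label{compat} H_p\le L_p,\qquad hL_ph^{-1}=L_{hp},\qquad L_p\cap G_q\le L_q .
\end{equation}

\begin{lemma} \label{choice} The number $n$ can be chosen so that
\begin{itemize}
\item[\bf (a)] for every $p\in Z$, any two neighbors of $p$ in $Z$ that lie in the same $L_p$-orbit lie in the same $H_p$-orbit;
\item[\bf (b)] $g\notin HL_{p_0}$.
\end{itemize}
\end{lemma}

\begin{proof} Let $p\in Z$, $H_p\le E\le G_p$ and $a\in G_p\setminus E$. We claim that there is $n_0$ such that
\begin{equation} \label{avoid} a\notin EL_p \quad\mbox{ whenever $n_0$ divides $n$.}
\end{equation}
Choose a subgroup $K$ of finite index in $G_p$ with $E\le K$ and $a\notin K$. By Lemmas \ref{local} and \ref{basis}, both $G_p/H_p$ and $\Z\B$
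embed in $M/\Lambda$. Their intersection $V$ is finitely generated, so it lies in $\Z\B_0$ for a finite subset $\B_0\subseteq\B$, and
$L_p/H_p=V\cap n\Z\B_0$. A finitely generated abelian group induces the full profinite topology on each of its subgroups. Hence there is $n_0$ such that
$V\cap n_0\Z\B_0$ lies in the finite index subgroup $V\cap(K/H_p)$ of $V$. Then $L_p\le K$ for all multiples $n$ of $n_0$, which proves (\ref{avoid}).

It is enough to check (a) for one vertex $p$ from each $H$-orbit. The neighbors of $p$ in $Z$ fall into finitely many $H_p$-orbits. As $G_p$ is abelian,
we need only compare representatives $q$ and $aq$, with $a\in G_p$, of two different orbits. For these we apply (\ref{avoid}) to $E=H_p(G_p\cap G_q)$.
Condition (b) is automatic unless $g=ha$ with $h\in H$ and $a\in G_{p_0}\setminus H_{p_0}$, and in that case we apply (\ref{avoid}) to $E=H_{p_0}$.
Altogether we have imposed finitely many divisibility conditions on $n$.
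\end{proof}

Fix such an $n$. We build the required action in three steps.

{\bf STEP 1.} {\it The finite set.} The group $H$ acts on the left on the pairs $(p,L_px)$, where $p$ is a vertex of $Z$ and $x$ is an element of the
coset $p$. Denote the orbit of such a pair by $[p,x]$, and call it a {\it node} of the same type as $p$. There are finitely many nodes. By (\ref{compat}),
$[p,x]=[p,x']$ if and only if $x'\in L_px$. The group $\langle\sigma\rangle$ acts on the right on the nodes of type $\sigma$ by $[p,x]a=[p,xa]$.

Form a simple graph on the nodes by joining $[p,x]$ to $[q,x]$ whenever $p,q$ are adjacent vertices of $Z$ and $x\in p\cap q$. We claim that a node has at most one
neighbor of each type. After translating by $H$, any two neighbors of a node can be written as $[q,x]$ and $[q',x']$, where $q,q'$ are adjacent to the same vertex
$p$, $x\in p\cap q$, $x'\in p\cap q'$ and $x'=\lambda x$ for some $\lambda\in L_p$. If $q$ and $q'$ have the same type, then $q'=\lambda q$. By (a), $q'=hq$ for some
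$h\in H_p$. Now $h^{-1}\lambda\in L_p\cap G_q\le L_q$, and so
$$[q',x']=[q,h^{-1}\lambda x]=[q,x].$$

Thus the type map is a locally injective map from our graph to the tree $\mathcal T$. Consequently, it sends each connected component isomorphically onto a
subtree of $\mathcal T$. Let $\Omega$ be the finite set of components.

{\bf STEP 2.} {\it The action.} For a vertex $v$ of $\Gamma$, call a component $c\in\Omega$ {\it $v$-active} if it has a node $[p,x]$ whose type contains $v$. In this
case let $cv^{\pm1}$ be the component of $[p,xv^{\pm1}]$. This does not depend on the node: the nodes of $c$ whose types contain $v$ span a connected subgraph, and
right multiplication by $v^{\pm1}$ preserves the edges between them. We obtain two mutually inverse permutations of the $v$-active components. Let $v$ fix all other components.

Let $u,v$ be adjacent in $\Gamma$. Suppose that $c$ is both $u$-active and $v$-active. The types occurring in $c$, the cliques containing $u$, and the cliques
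containing $v$ form three pairwise intersecting subtrees of $\mathcal T$. So $c$ has a node whose type contains $u$ and $v$. It follows that $cuv=cvu$, and that
$cu^{\pm1}$ and $cv^{\pm1}$ are again active for both letters. In particular, if $c$ is $u$-active but not $v$-active, then the same is true of $cu$, and
$cuv=cu=cvu$. The remaining cases are symmetric or trivial. Hence we have defined a right action of $G$ on $\Omega$.

{\bf STEP 3.} {\it The stabilizer.} Let $X\subseteq G$ be the union of the cosets $p\in Z$; it contains $H$ and $g$. For $x\in X$, the vertices of $T$ containing $x$
span a subtree, and hence so do those of $Z$. Therefore all the nodes $[p,x]$ lie in one component $c(x)$. If $x$ and $y$ belong to the same coset $p\in Z$, then
$c(x)x^{-1}y=c(y)$. Since $Z$ is connected and adjacent cosets intersect, we get $c(1)x=c(x)$ for every $x\in X$.

For $h\in H$ we have $[hp_0,h]=[p_0,1]$, so $H$ fixes $c(1)$. Suppose that $g$ fixes $c(1)$ too. Then $[gp_0,g]$ and $[p_0,1]$ are nodes of the same type in the same
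component, and so they are equal by Step 1. This gives $g\in HL_{p_0}$, contradicting (b).

The stabilizer of $c(1)$ is therefore a subgroup of finite index in $G$ that contains $H$ but not $g$. Thus 3) implies 1), and Theorem \ref{main} is proved. \qed

\end{document}
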